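\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Ls}{\mathscr{L}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of type II blowup for the harmonic heat flow]{A short proof of the existence and stability of type II blowup for the 1-corotational supercritical harmonic heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

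\begin{document}

\begin{abstract}
For $d\geq 7$, Ghoul, Ibrahim and Nguyen showed that the 1-corotational harmonic heat flow
$$\partial_t u=\partial_r^2u+\frac{d-1}{r}\partial_ru-\frac{d-1}{2r^2}\sin(2u)$$
has smooth solutions which concentrate the harmonic map $Q$ at the scale $c(T-t)^{\ell/\gamma}$, for every integer $\ell>\gamma(d)/2$. The remainder vanishes in high Sobolev norms, and the regime is stable up to $\ell-1$ directions. We give a short, self-contained proof of this theorem. It rests on two signs. Around the equator map the nonlinearity is an absorption, so one Gaussian $L^2$ estimate controls the infinite dimensional part of the solution. Near the origin, $Q(r\,m^{-1/\gamma})$ is a subsolution whenever $m$ is a positive, radially nonincreasing solution of the heat equation in dimension $d-2\gamma$. The proof needs no corrected profile, no modulation and no coercivity estimate.
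\end{abstract}

\maketitle

\section{Introduction.}

The harmonic heat flow for maps $\Phi$ from $\R^d$ to the sphere $\mathbb S^d$ is the equation $\partial_t\Phi=\Delta\Phi+|\nabla\Phi|^2\Phi$. For 1-corotational maps $\Phi=(\cos u,\frac{x}{|x|}\sin u)$, where $u=u(r,t)$ and $r=|x|$, it reads
\begin{equation}\label{Pb}
\partial_t u=\partial_r^2u+\frac{d-1}{r}\partial_ru-\frac{d-1}{2r^2}\sin(2u),\qquad u(0,t)=0,\qquad u(\cdot,0)=u_0.
\end{equation}
This equation is invariant under $u\mapsto u(r/\lambda,t/\lambda^2)$, and it is energy supercritical when $d\geq3$. A singularity at time $T$ is of type I if $\sqrt{T-t}\,\|\partial_ru(t)\|_{L^\infty}$ stays bounded, and of type II otherwise.

For $d=2$, Rapha\"el and Schweyer \cite{RS} constructed type II solutions with a discrete family of rates. For $3\leq d\leq6$ there are self-similar, hence type I, solutions (Fan \cite{Fan}); see \cite{BDS,AKS} for stable ones.

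For $d\geq7$, self-similar blowup was excluded by Bizo\'n and Wasserman \cite{BW}. The relevant profile is then the stationary solution $Q$ of \eqref{Pb} with $Q(0)=0$ and $Q'(0)=1$. It approaches the equator $\frac\pi2$ like $r^{-\gamma}$, where
\begin{equation}\label{def:gamma}
\gamma=\frac12(d-2-\tilde\gamma)\in(1,2],\qquad \tilde\gamma=\sqrt{d^2-8d+8}.
\end{equation}
Biernat \cite{B} predicted that $Q$ can concentrate at the scales $(T-t)^{\ell/\gamma}$ with $2\ell>\gamma$. Biernat and Seki \cite{BS} constructed solutions with these rates by the method of Herrero and Vel\'azquez \cite{HV}. Ghoul, Ibrahim and Nguyen \cite{GIN} obtained the rates together with Sobolev convergence and stability, by the modulation and energy method of \cite{RS,MRR}. The borderline case $2\ell=\gamma$ carries a logarithmic correction \cite{G,BS2}, and it is considered neither in \cite{GIN} nor here.

\medskip
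The purpose of this paper is to give a short proof of the main theorem of \cite{GIN}. Let $\Xc$ be the space of functions $h\in\Cc^1([0,\infty))$ such that $h(0)=0$ and $h,h'$ are bounded. To a function $q$ on $[0,\infty)$ we associate the corotational field $\mathbf q(x)=q(|x|)\frac{x}{|x|}$ on $\R^d$, and we write $\|\nabla^\sigma q\|_{L^2}=\|\mathbf q\|_{\dot H^\sigma(\R^d)}$.

\begin{theorem}[Existence and stability of type II blowup]\label{Theo}
Let $d\geq7$ and let $\ell$ be an integer with $2\ell>\gamma$. There exist
\begin{itemize}
\item a smooth function $\bar u_0$, equal to a rescaling of $Q$ outside a compact subset of $(0,\infty)$,
\item functions $\psi_1,\dots,\psi_{\ell-1}\in\Cc_c^\infty(0,\infty)$ and a number $\kappa>0$,
\end{itemize}
with the following property. For every $h\in\Xc$ with $\|h'\|_{L^\infty}<\kappa$, there is $b\in\R^{\ell-1}$ such that the solution of \eqref{Pb} with
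\begin{equation}\label{eq:data}
u_0=\bar u_0+\sum_{j=1}^{\ell-1}b_j\psi_j+h
\end{equation}
blows up at a finite time $T$ and can be written as
\begin{equation}\label{eq:dec}
u(r,t)=Q\Big(\frac r{\lambda(t)}\Big)+q\Big(\frac r{\lambda(t)},t\Big),\qquad \lambda(t)=c(u_0)(T-t)^{\frac\ell\gamma},\quad c(u_0)>0,
\end{equation}
where:

\noindent$(i)$ $\mathbf q(t)\to0$ in $\Cc^\infty_{loc}(\R^d)$ as $t\to T$. In particular $\lambda(t)\partial_ru(0,t)\to1$, and the blowup is of type II.

\noindent$(ii)$ If $\frac d2<k_1\leq k_2$ are integers and $\partial_r^{k_1}h,\ \partial_r^{k_2}h\in L^2(r^{d-1}dr)$, then
\begin{equation}\label{eq:Sob}
\lim_{t\to T}\|\nabla^\sigma q(t)\|_{L^2}=0\qquad\text{for all real }\sigma\in[k_1,k_2].
\end{equation}

For $h=0$, the initial data is smooth with values in $[0,\pi]$, and \eqref{eq:Sob} holds for all $\sigma\geq\lfloor d/2\rfloor+1$. For $\ell=1$ there is no parameter $b$, so the blowup regime is stable.
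\end{theorem}

\begin{remark}
Theorem \ref{Theo} contains \cite[Theorem 1.1]{GIN}, where the range is $\sigma\in(d/2+3,\mathfrak s]$ for an exponent $\mathfrak s$ fixed in advance. We use the field $\mathbf q$ because $q$ is odd, so that the scalar function $q(|x|)$ is in general not smooth at the origin. For an integer $k$, the quantity $\|\nabla^kq\|_{L^2}^2$ controls the integral $\int_0^\infty|\partial_y^kq|^2y^{d-1}dy$ which is estimated in \cite{GIN}.
\end{remark}

\begin{remark}
Formula \eqref{eq:data} is the codimension $\ell-1$ stability of \cite[Remark 1.4]{GIN}. As in that paper, $b$ comes from a topological argument and is not claimed to be unique. Our smallness condition is weaker than the one used there. Indeed, for data with values in $[0,\pi]$ the perturbation $h$ is uniformly bounded, and
$$\|h'\|_{L^\infty}\lesssim\|h\|_{L^\infty}^{1-\theta}\,\|\nabla^{\mathfrak s}h\|_{L^2}^{\theta},\qquad \theta=\frac1{\mathfrak s-d/2},\quad \mathfrak s>\frac d2+1.$$
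\end{remark}

\begin{remark}[Earlier proofs]
The proof in \cite{GIN} builds an approximate solution with $L\gg\ell$ parameters, derives modulation equations, proves the coercivity of the iterates of the operator linearized at $Q$, and propagates a hierarchy of high order energies. The same scheme is used for other equations in \cite{Yi,HQSW}. The proof in \cite{BS} relies on pointwise estimates in several time dependent regions, obtained from barriers and from the explicit kernel of the linearized flow; it does not address stability. For the Yang--Mills flow, Bensouilah, Duong and Ghoul \cite{BDG} obtain stability by combining such estimates with a construction of the eigenfunctions of a time dependent operator. In the proof below, the only bootstrap assumption is that the solution stays in a fixed ball of one weighted $L^2$ space, and the matching takes place at a fixed value of $r/\sqrt{T-t}$. Derivatives of order higher than one are estimated only after the solution has been constructed.
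\end{remark}

\begin{remark}[Borrowed ideas]
The closest work is \cite{BS}. The linearization at the equator, its Laguerre eigenfunctions, the shooting on the unstable modes, and the use of the comparison principle near the origin come from \cite{HV,B,BS}. Splitting a solution into modes in a Gaussian $L^2$ space is classical \cite{FK}; see \cite{CMR} for type II blowup. Obtaining stability by treating $T$ as a shooting parameter is an idea of Merle and Zaag \cite{MZ}. The sign of the nonlinearity which we exploit also underlies the minimality of the equator map for $d\geq7$, due to J\"ager and Kaul \cite{JK}. Barriers obtained by letting the scale of a stationary solution vary from point to point appear for minimal hypersurfaces in the work of Sz\'ekelyhidi \cite{Sz}. Our contribution is to observe that the sign \eqref{eq:V} and the identity \eqref{eq:identity} are together enough to close the whole argument.
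\end{remark}

\noindent - \textbf{Notation.} We set
$$n=d-2\gamma=2+\tilde\gamma\geq3,\qquad \Delta_n=\partial_r^2+\frac{n-1}r\partial_r .$$
The number $n$ need not be an integer. We denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the scalar product and the norm of
$$\Hc=L^2\big((0,\infty),\ \xi^{n-1}e^{-\xi^2/4}d\xi\big).$$
For $m>0$, which may depend on $(r,t)$, we write
$$Q_m(r)=Q\big(r\,m^{-1/\gamma}\big).$$

\noindent - \textbf{Strategy of the proof.} There are three steps.

\smallskip
\noindent$(i)$ \textit{A heat equation with absorption.} The function $r^\gamma(\frac\pi2-u)$ solves the heat equation in dimension $n$ with a nonnegative absorbing potential. We want it to behave like a small multiple of the heat polynomial $H_\ell$ whose value at $r=0$ is $(T-t)^\ell$. The absorption has the good sign in the $L^2$ estimate. So we only need to bound its integrals against $\ell+1$ polynomials, and a rough bound on $u$ near the origin is enough for that.

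\smallskip
\noindent$(ii)$ \textit{Barriers.} The rough bound comes from comparing $u$, in the region $r\leq\delta\sqrt{T-t}$, with two functions of the form $Q_m$. This also prevents blowup before time $T$. Brouwer's theorem then selects the $\ell$ unstable modes, one of which is adjusted by the choice of $T$.

\smallskip
\noindent$(iii)$ \textit{Asymptotics.} Once the solution converges in $\Hc$, the same barriers with sharp constants give the profile and the rate. The Sobolev convergence follows from local parabolic regularity and scaling, because $\sigma>\frac d2$.

\medskip
Section \ref{sec:2} constructs the barriers. Section \ref{sec:3} proves Theorem \ref{Theo}, assuming the a priori estimates of Proposition \ref{prop:apriori}, and Section \ref{sec:4} proves these estimates. The appendix contains a standard local estimate for the one dimensional heat equation. Only textbook results are used without proof.

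\section{Construction of the barriers.}\label{sec:2}

In this section we recall the local theory, establish the properties of $Q$ which we need, and deduce a comparison result near the origin.

\subsection{The Cauchy problem.}\label{sec:cauchy}
Viewed as a radial function on $\R^{d+2}$, the function $U=u/r$ solves
\begin{equation}\label{eq:U}
\partial_tU=\Delta U+F(x,U),\qquad F(x,U)=(d-1)\frac{2|x|U-\sin(2|x|U)}{2|x|^3}.
\end{equation}
The function $F$ is smooth, $F(x,0)=0$ and $|\partial_UF|\leq2(d-1)U^2$. Hence the standard $L^\infty$ theory of semilinear heat equations applies (see \cite{QS}). For $u_0\in\Xc$, there is a unique maximal solution on an interval $[0,T_{\max})$ such that $U$ is continuous, bounded on compact time intervals, and smooth for $t>0$. If $T_{\max}<\infty$, then $\|U(t)\|_{L^\infty}\to\infty$ as $t\to T_{\max}$. On compact subintervals of $[0,T_{\max})$, the solution $U$ depends continuously in $L^\infty$ on $U(0)$. The comparison principle holds for \eqref{eq:U}.

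Moreover, $u$ is bounded uniformly in time: if $|u_0|\leq N\pi$ for an integer $N\geq1$, then
\begin{equation}\label{eq:bounded}
|u|\leq N\pi .
\end{equation}
Indeed, on a compact time interval we have $|u|\leq Cr$, so \eqref{eq:bounded} holds for $r\leq 1/C$. For $r\geq1/C$, the functions $\pm u-N\pi$ solve linear equations with bounded coefficients, and the maximum principle applies.

\subsection{The harmonic map.}
The function $Q(y)/y$ is the smooth radial stationary solution of \eqref{eq:U} which equals $1$ at the origin. The behavior of $Q$ at infinity is known \cite{B}. We include a proof, which also gives the inequality behind the barriers.

\begin{lemma}[Properties of $Q$]\label{lemm:Q}
Let $G(z)=Q(e^z)$.

\noindent$(i)$ We have $0<G<\frac\pi2$, $G'>0$ and $G''+\gamma G'\geq0$.

\noindent$(ii)$ We have $Q(y)\lesssim y$, and $|\partial_y^kQ(y)|\leq C_k(1+y)^{-k}$ for all $k\geq0$.

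\noindent$(iii)$ There is $a_0>0$ such that
\begin{equation}\label{eq:Theta}
Q(y)=\frac\pi2-a_0\,y^{-\gamma}\,\Theta(y),
\end{equation}
where $0<\Theta\leq1$ on $(0,\infty)$, and $\Theta(y)\to1$, $y\Theta'(y)\to0$ as $y\to\infty$.
\end{lemma}

\begin{proof}
The equation for $Q$ becomes
\begin{equation}\label{eq:G}
G''+(d-2)G'=\frac{d-1}2\sin(2G).
\end{equation}
Let $f=\frac\pi2-G$ and $\Dc=\partial_z^2+(d-2)\partial_z+(d-1)=(\partial_z+\gamma+\tilde\gamma)(\partial_z+\gamma)$. Then
$$\Dc G'=(d-1)\big(1+\cos(2G)\big)G',\qquad \Dc f=(d-1)\Big(f-\frac{\sin(2f)}2\Big).$$
Let $g$ be either $G'$ or $f$. Near $z=-\infty$, the function $g$ is positive and $g,g'$ are bounded. Therefore
\begin{equation}\label{eq:g}
(e^{\gamma z}g)'(z)=\int_{-\infty}^ze^{-\tilde\gamma(z-z')}\,e^{\gamma z'}\Dc g(z')\,dz'.
\end{equation}
As long as $g>0$ we have $\Dc g\geq0$, so $e^{\gamma z}g$ is nondecreasing. Hence $g$ never vanishes, and $g'+\gamma g\geq0$ everywhere. This proves $(i)$.

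By \eqref{eq:G}, we have $G'(z)=\frac{d-1}2\int_{-\infty}^ze^{-(d-2)(z-z')}\sin(2G(z'))\,dz'$. Thus $G'$ is bounded, and by \eqref{eq:G} so are all higher derivatives of $G$. Since $Q$ is smooth and vanishes at the origin, this gives $(ii)$.

The same formula shows that $G'$ tends to $\frac{d-1}{2(d-2)}\sin(2G(+\infty))$. This limit must be zero, so $(f,f')\to(0,0)$. This equilibrium is a sink with exponents $-\gamma$ and $-\gamma-\tilde\gamma$, so $f=O(e^{-\gamma z/2})$ as $z\to+\infty$. Since $\Dc f=O(f^3)$, the function $e^{\gamma z}\Dc f$ is integrable on $\R$. By \eqref{eq:g}, the derivative $(e^{\gamma z}f)'$ is nonnegative, is integrable, and tends to $0$ at $+\infty$. This is $(iii)$, with $a_0=\lim_{z\to+\infty}e^{\gamma z}f$.
\end{proof}

In particular, $Q_m(r)/r$ is a strictly decreasing function of $m$ for every $r\geq0$, its value at $r=0$ being $m^{-1/\gamma}$.

\subsection{Heat polynomials and comparison.}
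For $k\geq0$, let $\phi_k$ be the Laguerre polynomial $L_k^{(n/2-1)}(\xi^2/4)$, normalized by $\phi_k(0)=1$. It is a polynomial of degree $k$ in $\xi^2$, and all its $k+1$ coefficients are nonzero. The $\phi_k$ form an orthogonal basis of $\Hc$, and
\begin{equation}\label{eq:phik}
\Delta_n\phi_k-\frac\xi2\phi_k'=-k\phi_k,\qquad \phi_k(\xi)=1-\frac k{2n}\xi^2+O(\xi^4)\quad\text{as }\xi\to0.
\end{equation}
It follows that, for a given $T>0$, the polynomial
$$H_k(r,t)=(T-t)^k\,\phi_k\Big(\frac r{\sqrt{T-t}}\Big)$$
solves $\partial_tH_k=\Delta_nH_k$. We fix once and for all $\delta_0=\delta_0(d,\ell)>0$ such that
\begin{equation}\label{eq:delta0}
\phi_\ell\text{ and }\phi_{\ell+1}\text{ are nonincreasing on }[0,\delta_0],\text{ with values in }[\tfrac34,1].
\end{equation}

\begin{proposition}[Comparison near the origin]\label{prop:comp}
Let $0<\delta\leq\delta_0$, let $u$ be a solution of \eqref{Pb}, and let $0\leq t_1<t_2\leq\min(T,T_{\max})$. Set
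$$D=\big\{(r,t):\ t_1\leq t<t_2,\ \ 0\leq r\leq\delta\sqrt{T-t}\,\big\}.$$
Let $m_+=AH_\ell+BH_{\ell+1}$ with $A>0$ and $B\geq0$, and let $m_-$ be a positive nonincreasing function of $t$ alone. If
$$Q_{m_+}\leq u\leq Q_{m_-}$$
at the points of $D$ where $t=t_1$ or $r=\delta\sqrt{T-t}$, then the same holds in all of $D$.
\end{proposition}

\begin{proof}
To get the upper bound at a time $t$, we compare $u$ on $[t_1,t]$ with the stationary solution $Q_{m_-(t)}$. It lies above $u$ on the parabolic boundary because $m_-$ is nonincreasing.

For the lower bound, let $\Nc(u)=\partial_tu-\partial_r^2u-\frac{d-1}r\partial_ru+\frac{d-1}{2r^2}\sin(2u)$. For a smooth function $m(r,t)>0$, put $\theta=\frac1\gamma\log m$, so that $Q_m=G(\log r-\theta)$. Using \eqref{eq:G}, we compute
$$\Nc(Q_m)=-G'\Big(\theta_t-\theta_{rr}-\frac{d-1}r\theta_r\Big)+G''\,\theta_r\Big(\frac2r-\theta_r\Big).$$
Since $\partial_tm-\Delta_nm=\gamma m\big(\theta_t-\theta_{rr}-\frac{d-1-2\gamma}r\theta_r-\gamma\theta_r^2\big)$, this becomes
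\begin{equation}\label{eq:identity}
\Nc(Q_m)=-\frac{G'}{\gamma m}\big(\partial_tm-\Delta_nm\big)+(G''+\gamma G')\,\theta_r\Big(\frac2r-\theta_r\Big).
\end{equation}
For $m=m_+$ the first term vanishes. By \eqref{eq:delta0} we have $m_+>0$ and $\theta_r\leq0$ in $D$, so the second term is nonpositive by Lemma \ref{lemm:Q}$(i)$. Thus $Q_{m_+}/r$ is a subsolution of \eqref{eq:U} in $D$. It is smooth at the origin, because $m_+$ is a polynomial in $(r^2,t)$. The comparison principle gives the lower bound.
\end{proof}

\section{Proof of Theorem \ref{Theo} assuming the a priori estimates.}\label{sec:3}

We first write the problem in similarity variables and state the a priori estimates. We then choose the initial data, solve the finite dimensional problem, and derive the asymptotics.

\subsection{The problem in similarity variables.}
Given $\eps>0$ and $T\in[\frac12,2]$, we set
$$\xi=\frac r{\sqrt{T-t}},\qquad s=\log\frac T{T-t},\qquad \mu=\eps(T-t)^\ell,\qquad \nu=\eps(T-t)^{\ell-\frac\gamma2}.$$
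Since $2\ell>\gamma$, the parameter $\nu$ is small with $\eps$ and decays exponentially:
\begin{equation}\label{eq:nu}
\nu\leq2^\ell\eps\,e^{-(\ell-\frac\gamma2)s}.
\end{equation}
For $t<\min(T,T_{\max})$ we define $W$ by
\begin{equation}\label{def:W}
v:=\frac\pi2-u=a_0\,\mu\,r^{-\gamma}\,W(\xi,s)=a_0\,\nu\,\xi^{-\gamma}\,W(\xi,s).
\end{equation}
The function $v$ solves $\partial_tv=\partial_r^2v+\frac{d-1}r\partial_rv+\frac{d-1}{2r^2}\sin(2v)$. Since $\gamma^2-(d-2)\gamma+(d-1)=0$, we obtain
\begin{equation}\label{eq:W}
\partial_sW=\Ls W-VW,\qquad \Ls=\Delta_n-\frac\xi2\partial_\xi+\ell,\qquad V=\frac{d-1}{\xi^2}\Big(1-\frac{\sin(2v)}{2v}\Big).
\end{equation}
All we shall use about $V$ is that
\begin{equation}\label{eq:V}
0\leq V\lesssim\xi^{-2}\min(1,v^2).
\end{equation}
By \eqref{eq:phik}, $\Ls\phi_k=(\ell-k)\phi_k$. Let $E=\operatorname{span}(\phi_0,\dots,\phi_{\ell-1})$, which is the space of even polynomials of degree at most $2\ell-2$. We split $W$ into its unstable, neutral and stable parts:
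$$W(s)=P(s)+\alpha(s)\phi_\ell+Z(s),\qquad P\in E,\qquad Z\perp\phi_0,\dots,\phi_\ell .$$

By \eqref{eq:Theta}, for $M>0$ the value $u=Q_{M\mu}$ corresponds to $W=M\,\Theta\big(\xi(M\nu)^{-1/\gamma}\big)$. Hence, at any point with $\xi>0$,
\begin{equation}\label{eq:dict1}
W>M\ \Longrightarrow\ u<Q_{M\mu}.
\end{equation}
In the other direction, if $M'<M$ and $\xi\geq\xi_0>0$, then
\begin{equation}\label{eq:dict2}
W\leq M'\ \Longrightarrow\ u>Q_{M\mu},\qquad\text{provided $\nu$ is small in terms of }M,M',\xi_0.
\end{equation}

\begin{definition}[Prepared data]\label{def:prep}
Given $\eps>0$, we say that $(u_0,T)\in\Xc\times[\frac12,2]$ is prepared if
\begin{gather}
Q_{\frac32\mu(0)}\leq u_0\leq Q_{\frac12\mu(0)}\quad\text{on }[0,\delta_0\sqrt T],\label{eq:prep1}\\
\|W(0)-\phi_\ell\|_{H^1(\delta_0/2,\,2\delta_0)}\leq1.\label{eq:prep2}
\end{gather}
\end{definition}

The next proposition is proved in Section \ref{sec:4}.

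\begin{proposition}[A priori estimates]\label{prop:apriori}
There are $\eta_0,\eps_0\in(0,1)$ and $C_0>0$, depending only on $d$ and $\ell$, such that the following holds. Let $\eps\leq\eps_0$, and let $(u_0,T)$ be prepared, with $\|W(0)-\phi_\ell\|<\eta_0$. Let $[0,S)$, with $0<S\leq\infty$, be the largest interval on which $W$ exists and satisfies
\begin{equation}\label{eq:boot}
\|W(s)-\phi_\ell\|<\eta_0.
\end{equation}

\noindent$(i)$ (Local compactness) The family $(W(s))_{0\leq s<S}$ is bounded in $H^1_{loc}(0,\infty)$.

\noindent$(ii)$ (Control near the origin) We have
\begin{equation}\label{eq:inner}
Q_{2\mu}\leq u\leq Q_{\mu/2}\qquad\text{for }\xi\leq\delta_0,\quad 0\leq s<S.
\end{equation}
If $S<\infty$, then $W$ exists beyond $S$, and $\|W(S)-\phi_\ell\|=\eta_0$.

\noindent$(iii)$ (Dynamics of the modes) For $0<s<S$,
\begin{equation}\label{eq:modes}
\frac d{ds}\|P\|^2\geq2\|P\|^2-C_0\nu^{\frac14},\qquad|\alpha'|\leq C_0\nu^{\frac14},\qquad\frac d{ds}\|Z\|^2\leq-2\|Z\|^2+C_0\nu^{\frac14}.
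\end{equation}
\end{proposition}

\subsection{Choice of the initial data.}
For small $p\in E$, we want $W(0)$ to be close to $\phi_\ell+p$. The space $E$ has dimension $\ell$, and we shall reach it with the $\ell-1$ parameters $b_j$ and the time $T$.

Let $e(f)$ denote the coefficient of degree $2\ell-2$ of a polynomial $f$. Since $e(\phi_\ell)\neq0$, we may set, for small $p\in E$,
$$T_p=\frac{e(\phi_\ell)}{e(\phi_\ell+p)},\qquad f_p(r)=T_p^\ell\,(\phi_\ell+p)\Big(\frac r{\sqrt{T_p}}\Big).$$
The polynomials $f_p$ and $\phi_\ell$ have the same coefficients of degrees $2\ell$ and $2\ell-2$. Therefore
$$f_p(r)=\phi_\ell(r)+\sum_{j=1}^{\ell-1}b_j(p)\,r^{2j-2},$$
where $T_p$ and $b(p)$ are continuous in $p$, and $T_0=1$. Given a cutoff $\zeta\in\Cc_c^\infty(0,\infty)$ with $0\leq\zeta\leq1$, we define
\begin{equation}\label{def:data}
\bar u_0=Q_\eps-a_0\eps\,r^{-\gamma}\zeta\,(\phi_\ell-1),\qquad\psi_j=-a_0\eps\,r^{2j-2-\gamma}\zeta,\qquad u_0^p=\bar u_0+\sum_{j=1}^{\ell-1}b_j(p)\psi_j+h.
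\end{equation}
Let $W^p$ be the function \eqref{def:W} associated with $(u_0^p,T_p)$. When $\ell=1$, the data $u_0^p$ does not depend on $p$, and only the similarity variables do.

\begin{lemma}[Properties of the initial data]\label{lemm:data}
There are $\eta\in(0,\eta_0/4]$ and a cutoff $\zeta$ such that, for every small $\eps>0$, there is $\kappa>0$ with the following property. If $h\in\Xc$, $\|h'\|_{L^\infty}<\kappa$ and $p\in\Bc:=\{p\in E:\|p\|\leq2\eta\}$, then $(u_0^p,T_p)$ is prepared and
\begin{equation}\label{eq:W0}
\|W^p(0)-\phi_\ell-p\|<\eta.
\end{equation}
For $h=0$, we also have $0\leq u_0^p\leq\pi$.
\end{lemma}

\begin{proof}
By \eqref{eq:delta0}, we can fix $\eta$ so small that, for all $p\in\Bc$, we have $T_p\in[\frac12,2]$ and
$$T_p^{-\ell}\in[\tfrac23,\tfrac43],\qquad\phi_\ell+p\in[\tfrac23,\tfrac43]\ \text{ on }[0,\delta_0],\qquad\|p\|_{H^1(\delta_0/2,\,2\delta_0)}\leq\tfrac12.$$
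Assume first that $h=0$. By \eqref{eq:Theta} and \eqref{def:data}, with $r=\xi\sqrt{T_p}$,
$$W^p(\xi,0)=W_*^p(\xi)+T_p^{-\ell}\big(\Theta(r\eps^{-1/\gamma})-1\big),\qquad W_*^p(\xi)=\zeta(r)(\phi_\ell+p)(\xi)+(1-\zeta(r))T_p^{-\ell}.$$
We fix $\zeta$ equal to $1$ on an interval so large that, for all $p\in\Bc$, we have $W_*^p=\phi_\ell+p$ on $[\delta_0/2,2\delta_0]$ and $\|W^p_*-\phi_\ell-p\|\leq\eta/2$. By Lemma \ref{lemm:Q}$(iii)$, $W^p(0)\to W_*^p$ as $\eps\to0$, in $\Hc$ and in $\Cc^1_{loc}(0,\infty)$, uniformly in $p$. So \eqref{eq:prep2} and \eqref{eq:W0} hold strictly for small $\eps$.

Let $r_0>0$ be such that $\zeta=0$ on $[0,r_0]$. On this interval, $u_0^p=Q_\eps=Q_{M\mu(0)}$ with $M=T_p^{-\ell}\in[\frac23,\frac43]$. For $r_0\leq r\leq\delta_0\sqrt{T_p}$ and small $\eps$, we have $\frac12<W^p(\xi,0)\leq\frac43$, so \eqref{eq:dict1} and \eqref{eq:dict2} apply. Thus the inequalities \eqref{eq:prep1}, divided by $r$, are strict on the compact set $\{p\in\Bc,\ 0\leq r\leq\delta_0\sqrt{T_p}\}$. Also, $u_0^p=\frac\pi2+O(\eps)$ on the support of $\zeta$, so $0\leq u_0^p\leq\pi$.

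Finally, $|h'|\leq\kappa$ implies $|h(r)|\leq\kappa r$. For fixed $\eps$, the strict forms of \eqref{eq:prep1}, \eqref{eq:prep2} and \eqref{eq:W0} therefore persist, uniformly in $p\in\Bc$, when $\kappa$ is small.
\end{proof}

\subsection{Existence of a trapped solution.}

\begin{proposition}[Convergence in similarity variables]\label{prop:trap}
Let $\eps$ be small enough, and let $\kappa$ be given by Lemma \ref{lemm:data}. For every $h\in\Xc$ with $\|h'\|_{L^\infty}<\kappa$, there is $p\in\Bc$ for which $S=\infty$. For this $p$, there is $\alpha_\infty>0$ such that
\begin{equation}\label{eq:conv}
W^p(s)\to\alpha_\infty\phi_\ell\quad\text{as }s\to\infty,\quad\text{locally uniformly on }(0,\infty).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:W0}, $\|W^p(0)-\phi_\ell\|<3\eta<\eta_0$, so Proposition \ref{prop:apriori} applies to every $p\in\Bc$. Projecting \eqref{eq:W0} onto $E$ and $E^\perp$ gives
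$$\|P(0)-p\|<\eta,\qquad\|(\alpha(0)-1)\phi_\ell+Z(0)\|<\eta.$$
By \eqref{eq:nu}, both $\sup_s\nu^{1/4}$ and $\int_0^\infty\nu^{1/4}ds$ are $O(\eps^{1/4})$. If $\eps$ is small in terms of $\eta$, it follows from \eqref{eq:modes} that on $(0,S)$,
\begin{equation}\label{eq:reduc}
\|(\alpha-1)\phi_\ell+Z\|\leq2\eta,\qquad\frac d{ds}\|P\|^2\geq2\|P\|^2-\eta^2.
\end{equation}

\noindent - \textit{Step 1: The topological argument.} Suppose that $S=S(p)$ is finite for all $p\in\Bc$. Then $\|P(S)\|\geq\eta_0-2\eta>\eta$, by Proposition \ref{prop:apriori}$(ii)$ and \eqref{eq:reduc}. Let $s_*(p)\in[0,S)$ be the first time at which $\|P\|\geq\eta$. We have $\|P\|<\eta$ on $[0,s_*)$, and \eqref{eq:reduc} gives $\|P\|>\eta$ on $(s_*,S)$. By Section \ref{sec:cauchy} and dominated convergence, $W^p(s)\in\Hc$ is continuous in $(p,s)$. The two strict inequalities then show that $s_*$ is continuous on $\Bc$. Hence
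$$p\longmapsto-2\eta\,\frac{P(s_*(p))}{\|P(s_*(p))\|}$$
is a continuous map from $\Bc$ to $\partial\Bc$. By Brouwer's theorem it has a fixed point $p$, and $\|p\|=2\eta$. But then $\|P(0)-p\|<\eta$ gives $s_*(p)=0$ and $\langle P(0),p\rangle>0$, which is impossible for a fixed point. So $S=\infty$ for some $p\in\Bc$.

\smallskip
\noindent - \textit{Step 2: Convergence.} For this $p$, the norm $\|P\|$ is bounded. Integrating the first inequality of \eqref{eq:modes} from $s$ to $\infty$ gives
$$\|P(s)\|^2\leq C_0\int_s^\infty e^{-2(s'-s)}\nu(s')^{\frac14}ds'\longrightarrow0.$$
The other two inequalities show that $\alpha(s)$ has a limit $\alpha_\infty$ and that $\|Z(s)\|\to0$. So $W(s)\to\alpha_\infty\phi_\ell$ in $\Hc$, and Proposition \ref{prop:apriori}$(i)$ makes the convergence locally uniform. Finally, the upper bound in \eqref{eq:inner} at $\xi=\delta_0$ gives $\alpha_\infty\phi_\ell(\delta_0)\geq\frac12$ in the limit.
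\end{proof}

\subsection{Conclusion of the proof.}
Let $u$ and $T$ be given by Proposition \ref{prop:trap}. The initial data has the form \eqref{eq:data}, and $u$ exists on $[0,T)$. We define $q$ by \eqref{eq:dec}, with
$$\lambda(t)=(\alpha_\infty\mu(t))^{1/\gamma}=(\alpha_\infty\eps)^{1/\gamma}(T-t)^{\ell/\gamma}.$$
Since $2\ell>\gamma$, we have $\sqrt{T-t}/\lambda(t)\to\infty$. From now on, constants may depend on $u$, but not on $t$.

\smallskip
\noindent - \textit{Step 1: The profile and the rate.} Let $0<\alpha_-<\alpha_\infty<\alpha_+$. Choose $\delta\in(0,\delta_0]$ such that $\alpha_\infty\phi_\ell(\delta)>\alpha_-$. By \eqref{eq:conv}, the limit of $W(\delta,s)$ lies strictly between $\alpha_-$ and $\alpha_+\phi_\ell(\delta)$. By \eqref{eq:dict1} and \eqref{eq:dict2}, there is $t_1<T$ such that
$$Q_{\alpha_+\eps H_\ell}\leq u\leq Q_{\alpha_-\mu}\qquad\text{for }r=\delta\sqrt{T-t},\quad t_1\leq t<T.$$
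We apply Proposition \ref{prop:comp} on $[t_1,T)$ with
$$m_+=\eps\Big(\alpha_+H_\ell+\frac3{T-t_1}H_{\ell+1}\Big),\qquad m_-(t)=\min\Big(\alpha_-\mu(t),\ \frac12\mu(t_1)\Big).$$
The lateral condition follows from the previous display. The condition at $t=t_1$ follows from \eqref{eq:inner}, since $m_+\geq\frac94\mu$ and $m_-\leq\frac12\mu$ at that time.

Now $m_+\leq(\alpha_++o(1))\mu$ as $t\to T$, and $m_-=\alpha_-\mu$ for $t$ close to $T$. Therefore, for such $t$ and $0\leq y\leq\delta\sqrt{T-t}/\lambda(t)$,
$$Q\bigg(\Big(\frac{\alpha_\infty}{\alpha_++o(1)}\Big)^{1/\gamma}y\bigg)\leq u(\lambda(t)y,t)\leq Q\bigg(\Big(\frac{\alpha_\infty}{\alpha_-}\Big)^{1/\gamma}y\bigg).$$
Since $\alpha_\pm$ can be taken arbitrarily close to $\alpha_\infty$, we get $q(t)\to0$ locally uniformly on $[0,\infty)$.

\smallskip
\noindent - \textit{Step 2: Local smooth convergence.} For $t$ close to $T$, the function
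$$\tilde u(y,\tau)=u\big(\lambda(t)y,\ t+\lambda(t)^2\tau\big),\qquad-1\leq\tau\leq0,$$
solves the equation in \eqref{Pb}. By \eqref{eq:inner} and the monotonicity of $\mu$,
$$0\leq\tilde u(y,\tau)\leq Q\big((2\alpha_\infty)^{1/\gamma}y\big)\lesssim y\qquad\text{for }y\leq\delta_0\sqrt{T-t}/\lambda(t).$$
So $\tilde u/y$ is a solution of \eqref{eq:U} which is uniformly bounded on balls of radius tending to infinity. By interior parabolic regularity, all its derivatives at $\tau=0$ are bounded on compact sets as $t\to T$. Since $\mathbf q(x)$ is the product of $x$ and $q(|x|)/|x|$, the same is true of $\mathbf q(t)$. With Step 1 and the Arzel\`a--Ascoli theorem, we obtain $\mathbf q(t)\to0$ in $\Cc^\infty_{loc}(\R^d)$. In particular $\lambda(t)\partial_ru(0,t)\to Q'(0)=1$, so $T_{\max}=T$. This proves item $(i)$ of Theorem \ref{Theo}.

\smallskip
\noindent - \textit{Step 3: Sobolev norms.} Let $k\in\{k_1,k_2\}$. Since $k>\frac d2$, Lemma \ref{lemm:Q}$(ii)$ and the assumption on $h$ give $\partial_r^ku_0\in L^2(r^{d-1}dr)$.

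For $R>0$, the function $u^R(r,t)=u(Rr,R^2t)$ solves the equation in \eqref{Pb} and satisfies \eqref{eq:bounded}. We apply Lemma \ref{lemm:local} to it with $g=-\frac{d-1}{2r^2}\sin(2u^R)$, successively at the orders $1,\dots,k$, on intervals shrinking from $(\frac12,4)$ to $(1,2)$. At each order, $g$ is controlled by the previous order, through Moser's inequality $\|\sin(2f)\|_{H^j(I)}\leq C(j,I,\|f\|_{L^\infty})\|f\|_{H^j(I)}$. We obtain, uniformly in $R$,
$$\sup_t\|u^R(t)\|_{H^k(1,2)}\lesssim1+\|u^R(0)\|_{H^k(1/2,\,4)}\lesssim1+\|\partial_r^ku^R(0)\|_{L^2(1/2,\,4)}.$$
After scaling back, this gives
$$\int_{R<|x|<2R}|\nabla^k\mathbf u(t)|^2dx\lesssim R^{d-2k}+\int_{R/2}^{4R}|\partial_r^ku_0|^2r^{d-1}dr.$$
Let $Y\geq1$. We sum over $R=2^jY\lambda(t)$ for $j\geq0$, rescale by $\lambda(t)$, and use Lemma \ref{lemm:Q}$(ii)$ for the contribution of $Q$. The result is
$$\int_{|x|>Y}|\nabla^k\mathbf q(t)|^2dx\lesssim Y^{d-2k}+\lambda(t)^{2k-d}\int_0^\infty|\partial_r^ku_0|^2r^{d-1}dr.$$
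By Step 2, the integral over $|x|\leq Y$ tends to $0$. Letting $t\to T$ and then $Y\to\infty$, we get $\|\nabla^kq(t)\|_{L^2}\to0$. Interpolation between $k_1$ and $k_2$ gives \eqref{eq:Sob}. This proves Theorem \ref{Theo}, assuming Proposition \ref{prop:apriori}. \qed

\section{Proof of the a priori estimates.}\label{sec:4}

This section proves Proposition \ref{prop:apriori}. Implicit constants depend only on $d$ and $\ell$. By \eqref{eq:boot}, we have $\|W(s)\|\lesssim1$ on $[0,S)$.

\subsection{Control near the origin.}
Let $I'\Subset I\Subset(0,\infty)$ be open intervals. By \eqref{eq:V}, the potential $V$ is bounded on $I$ by a constant which does not depend on the solution. We apply Lemma \ref{lemm:local} to \eqref{eq:W}, with $k=1$ and $g=(\ell-V)W$, and get
$$\sup_{0\leq s<S}\|W(s)\|_{H^1(I')}\leq C(d,\ell,I,I')\big(1+\|W(0)\|_{H^1(I)}\big).$$
This proves item $(i)$.

Now take $I=(\delta_0/2,2\delta_0)$ and $I'=(3\delta_0/4,3\delta_0/2)$. By \eqref{eq:prep2}, the right hand side is $\lesssim1$. Hence
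$$|W(\delta_0,s)-\phi_\ell(\delta_0)|^2\lesssim\|W(s)-\phi_\ell\|_{L^2(I')}\,\|W(s)-\phi_\ell\|_{H^1(I')}\lesssim\eta_0.$$
We fix $\eta_0$ so small that $|W(\delta_0,s)-\phi_\ell(\delta_0)|<\frac14$. Then $\frac12<W(\delta_0,s)<\frac54$ by \eqref{eq:delta0}. If $\eps_0$ is small, \eqref{eq:dict1} and \eqref{eq:dict2} give
$$Q_{\frac32\mu}\leq u\leq Q_{\frac12\mu}\qquad\text{for }\xi=\delta_0,\quad0\leq s<S.$$
By \eqref{eq:prep1}, the same holds for $s=0$ and $\xi\leq\delta_0$. We apply Proposition \ref{prop:comp} with $m_+=2\eps H_\ell$ and $m_-=\frac12\mu$. Since $\frac32\mu\leq m_+\leq2\mu$ for $\xi\leq\delta_0$, we obtain \eqref{eq:inner}.

Suppose that $S<\infty$. Then $\mu$ and $T-t$ are bounded from below on $[0,S)$. So $u/r$ is bounded there, by \eqref{eq:inner} for $\xi\leq\delta_0$ and by \eqref{eq:bounded} for $\xi\geq\delta_0$. The solution therefore continues beyond $S$. Since $W$ is continuous with values in $\Hc$, the maximality of $S$ gives $\|W(S)-\phi_\ell\|=\eta_0$. This proves item $(ii)$.

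\subsection{The energy estimate.}
We first bound the low modes of $VW$. By \eqref{eq:V} and \eqref{def:W},
$$V\lesssim\xi^{-2}|v|^{\frac14}\lesssim\nu^{\frac14}\,\xi^{-2-\frac\gamma4}\,|W|^{\frac14}.$$
By \eqref{eq:inner}, \eqref{eq:dict1} and $Q<\frac\pi2$, we have $0\leq W\leq2$ for $\xi\leq\delta_0$. Thus, for $0\leq k\leq\ell$,
\begin{equation}\label{eq:proj}
|\langle VW,\phi_k\rangle|\lesssim\nu^{\frac14}\bigg(\int_0^{\delta_0}\xi^{n-3-\frac\gamma4}d\xi+\int_{\delta_0}^\infty|W|^{\frac54}|\phi_k|\,\xi^{n-1}e^{-\frac{\xi^2}4}d\xi\bigg)\lesssim\nu^{\frac14}.
\end{equation}
The first integral is finite because $n\geq3$ and $\gamma\leq2$. The second is $\lesssim\|W\|^{5/4}$ by H\"older's inequality.

Next we check that \eqref{eq:W} holds in $\Hc$. By \eqref{eq:bounded} and interior regularity, the functions $u$, $\partial_ru$, $\partial_r^2u$ and $\partial_tu$ are bounded in $r$, locally uniformly in $t>0$. So $W$, $\xi\partial_\xi W$, $\xi^2\partial_\xi^2W$ and $\partial_sW$ are $O(\xi^\gamma(1+\xi^2))$, locally uniformly in $s>0$. Since $2(\gamma-2)+n=d-4>0$, all the terms of \eqref{eq:W} belong to $\Hc$, and $W\in\Cc^1((0,S),\Hc)$. We may also integrate by parts without boundary terms, which gives $\langle\Ls W,\phi_k\rangle=(\ell-k)\langle W,\phi_k\rangle$ for all $k\geq0$. By Parseval's identity,
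$$\langle\Ls W,P\rangle\geq\|P\|^2,\qquad\langle\Ls W,\phi_\ell\rangle=0,\qquad\langle\Ls W,Z\rangle\leq-\|Z\|^2.$$

We now take the scalar product of \eqref{eq:W} with $P$, with $\phi_\ell$, and with $Z=W-P-\alpha\phi_\ell$:
\begin{align*}
\frac12\frac d{ds}\|P\|^2&\geq\|P\|^2-\langle VW,P\rangle,\\
\alpha'\,\|\phi_\ell\|^2&=-\langle VW,\phi_\ell\rangle,\\
\frac12\frac d{ds}\|Z\|^2&\leq-\|Z\|^2-\langle VW,W\rangle+\langle VW,P+\alpha\phi_\ell\rangle.
\end{align*}
The term $-\langle VW,W\rangle$ is nonpositive because $V\geq0$, and we drop it. Since $\|P\|+|\alpha|\lesssim1$, the other scalar products are $O(\nu^{1/4})$ by \eqref{eq:proj}. This gives \eqref{eq:modes} and completes the proof of Proposition \ref{prop:apriori}. \qed

\appendix
\section{A local estimate for the heat equation.}

The following estimate is standard. We prove it to make clear that the constant does not depend on the length of the time interval.

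\begin{lemma}[Local regularity, uniformly in time]\label{lemm:local}
Let $I'\Subset I$ be bounded open intervals, $K\in\Cc^\infty(\bar I)$, $k\geq1$ an integer and $0<S\leq\infty$. Let $f$ be continuous on $\bar I\times[0,S)$, smooth for $s>0$, and solve $\partial_sf=\partial_\xi^2f+K\partial_\xi f+g$. Then
$$\sup_{s<S}\|f(s)\|_{H^k(I')}\leq C\Big(\|f(0)\|_{H^k(I)}+\sup_{s<S}\|f(s)\|_{L^2(I)}+\sup_{s<S}\|g(s)\|_{H^{k-1}(I)}\Big),$$
where $C$ depends only on $I$, $I'$, $K$ and $k$.
\end{lemma}

\begin{proof}
Let $M$ be the quantity in parentheses. We show by induction on $\sigma=0,\frac12,1,\dots,k$ that $\sup_s\|\chi f(s)\|_{H^\sigma(\R)}\leq C_\chi M$ for every $\chi\in\Cc_c^\infty(I)$. This is clear for $\sigma=0$. Suppose that it holds for some $\sigma<k$. We write
$$(\partial_s-\partial_\xi^2+1)(\chi f)=\chi g+(\chi K-2\chi')\partial_\xi f+(\chi-\chi'')f.$$
By the induction hypothesis, used with a larger cutoff, the right hand side is bounded by $C_\chi M$ in $H^{\sigma-1}(\R)$. By the Fourier transform, $e^{s(\partial_\xi^2-1)}$ is a contraction on $H^{\sigma+1/2}(\R)$, and it maps $H^{\sigma-1}(\R)$ to $H^{\sigma+1/2}(\R)$ with norm at most $Cs^{-3/4}e^{-s/2}$. This function is integrable on $(0,\infty)$, so Duhamel's formula gives the claim for $\sigma+\frac12$.
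\end{proof}

\end{document}
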